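\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Cexp}{\mathcal{C}^{\mathrm{exp}}}
\newcommand{\CF}{\mathcal{C}^{\mathbb{C},\mathcal{F}}}
\newcommand{\Ran}{\mathbb{R}_{\mathrm{an}}}
\newcommand{\ns}{{}^*}
\newcommand{\eps}{\varepsilon}
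\renewcommand{\Re}{\operatorname{Re}}

\title{Sharp approximate suprema for power-constructible and oscillatory functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buggenhout, Stout and Vandebrouck showed that the parametric supremum of a power-constructible function is comparable to the largest modulus of finitely many functions of the same class. We show that the constant can be taken arbitrarily close to $1$, and that values along subanalytic sections suffice even for non-real exponents. Both statements persist when exponentials of complex-valued subanalytic functions are adjoined. For the class $\Cexp$ of oscillatory integrals we show that approximate suprema do not exist in general, but that finite suprema are always bounded by a subanalytic function of the parameters. It follows that every $\Cexp$-class distribution on $\R^n$ is tempered, which answers a question of Aizenbud, Cluckers, Raibaut and Servi.
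\end{abstract}

\section{Introduction}

Integrals of globally subanalytic families need not be subanalytic, and several larger classes have been built to contain them. Adjoining logarithms gives the constructible functions $\cC$ \cite{CM}. Adjoining also powers with exponents in a field $\K\subset\C$ gives the power-constructible functions $\cC^\K$ \cite{CCRS}. Allowing oscillatory integrals leads to $\Cexp$ \cite{CCMRS} and to its version $\CF$ with complex powers \cite{CCS}.

We study the behaviour of these classes under suprema. For a function $f$ on a subanalytic set $Y\subset\R^{m+n}$, with projection $X\subset\R^m$ and fibers $Y_x$, write
\[
f_x=f(x,\cdot),\qquad S_f(x)=\sup_{y\in Y_x}|f(x,y)|.
\]
Over non-archimedean local fields, Cluckers, Gordon and Halupczok \cite{CGH} showed that suprema of $\Cexp$-functions can be approximated within the class. Over $\R$, the main theorem of Buggenhout, Stout and Vandebrouck \cite{BSV} says that if $f\in\cC^\K(Y)$ and all $f_x$ are bounded, then
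\begin{equation}\label{eq:BSV}
C^{-1}\max_j|g_j|\le S_f\le C\max_j|g_j|
\end{equation}
for some $C>0$ and $g_1,\dots,g_k\in\cC^\K(X)$. When $\K\subset\R$, they obtain the $g_j$ by evaluating $f$ along subanalytic sections. Their theorem settled a conjecture of Adiceam and Cluckers.

This leaves three questions: how small $C$ can be, whether sections suffice when $\K\not\subset\R$, and what happens for oscillatory functions. We answer all three. Let $\cE(Y)$ be the $\C$-algebra generated by $\cC^\C(Y)$ and all $e^{\phi}$ with $\phi\colon Y\to\C$ subanalytic.

\begin{maintheorem}\label{th:main}
Let $V\subset\cE(Y)$ be a finite-dimensional complex vector space and let $\eps>0$. There are subanalytic maps $a_1,\dots,a_k\colon X\to\R^n$, with $a_j(x)\in Y_x$, such that whenever $f\in V$, $x\in X$ and $f_x$ is bounded,
\[
\min_j|f(x,y)-f(x,a_j(x))|\le\eps S_f(x)\qquad\text{for all }y\in Y_x.
\]
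In particular,
\[
(1-\eps)S_f(x)\le\max_j|f(x,a_j(x))|\le S_f(x).
\]
\end{maintheorem}

If $f\in\cC^\K(Y)$, then $f(x,a_j(x))$ lies in $\cC^\K(X)$. So \eqref{eq:BSV} holds for every $\K\subset\C$ and every $C>1$, with the $g_j$ given by sections. This is optimal, since $C=1$ fails (Section~\ref{sec:counter}). The sections approximate the whole range of $f_x$, and they do not depend on $f\in V$. Our proof uses compactness and gives no bound on $k$.

The class $\cE$ contains all phases $e^{i\phi}$, but not all oscillatory integrals. For those, an upper bound survives.

\begin{maintheorem}\label{th:bound}
Let $f\in\CF(Y)$, for instance $f\in\Cexp(Y)$. There is a subanalytic function $M\colon X\to\R$ such that $S_f(x)\le M(x)$ whenever $f_x$ is bounded.
\end{maintheorem}

\begin{corollary}\label{cor:intro}
Every continuous function in $\Cexp(\R^n)$ is bounded in modulus by a polynomial. Every $\Cexp$-class distribution on $\R^n$ is tempered, and is an iterated partial derivative of a continuous function in $\Cexp(\R^n)$.
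\end{corollary}

Temperedness was asked about in \cite[Sec.\,8.2]{ACRS}, where the last assertion is proved for compactly supported distributions. In \cite[Sec.\,7]{BSV}, polynomial boundedness is proved for continuous power-constructible functions and temperedness for derivatives of continuous constructible functions; the first and last assertions of Corollary~\ref{cor:intro} are stated there as open.

One would like Theorem~\ref{th:bound} to be a two-sided estimate, as in the non-archimedean case. This is false, even for powers of the supremum.

\begin{maintheorem}\label{th:counter}
Let $X=\R\times[0,1]^3$. There is a bounded real-valued $f\in\Cexp(X\times[0,1])$ such that no integer $p\ge1$, constant $C>0$ and functions $g_1,\dots,g_k\in\CF(X)$ satisfy
\[
C^{-1}\max_j|g_j|\le S_f^{\,p}\le C\max_j|g_j|\quad\text{on }X.
\]
\end{maintheorem}

We prove Theorem~\ref{th:main} without using \eqref{eq:BSV}. In an ultrapower, it becomes a statement about one cut in the field generated by the parameters. There are two kinds of cuts, which play the roles of the balanced and unbalanced cells of \cite{BSV}. As in \cite{CGH,BSV}, we need estimates that are uniform in the coefficients of a linear combination. We get them from a linear differential equation, and they show that a bounded function is close to a trigonometric polynomial near the cut. A Kronecker-type lemma then supplies the sample points. That lemma is related to the equidistribution arguments of \cite{CCMRS}, and its proof uses a stabilizer, in the spirit of Peterzil and Starchenko \cite{PS}. The uniformity in $V$ is what allows us to deduce Theorem~\ref{th:bound}, by applying Theorem~\ref{th:main} to Taylor polynomials.

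\medskip\noindent
\textbf{Structure of the paper.} Section~\ref{sec:prelim} fixes notation and recalls known results. Section~\ref{sec:prep} sets up the analysis at a cut, which is carried out in Sections~\ref{sec:unbal} and~\ref{sec:bal}. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}, Theorem~\ref{th:bound} and Corollary~\ref{cor:intro} in Section~\ref{sec:appl}, and Theorem~\ref{th:counter} in Section~\ref{sec:counter}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notational conventions}

\emph{Subanalytic} means definable in the o-minimal structure $\Ran$; for complex-valued functions this refers to the real and imaginary parts. We use cell decomposition and definable choice freely \cite{vdD}. A \emph{section} of $Y$ is a subanalytic map $a\colon X\to\R^n$ with $a(x)\in Y_x$ for all $x$. The length of an interval $I$ is $|I|$.

\subsection{Preparation of subanalytic functions}

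\begin{theorem}[\cite{LR,Miller}]\label{th:prep}
Given finitely many real subanalytic functions on $Y\subset\R^{m+1}$, there is a finite partition of $Y$ into subanalytic cells, each of which is a graph over its base or has open intervals as fibers. On a cell of the second kind there are subanalytic functions $\theta,c_-,c_+$ of $x$, a subanalytic map $c$ of $x$ and an integer $p\ge1$ such that $y\ne\theta(x)$, the map
\[
\varphi(x,y)=\bigl(c(x),\,c_-(x)|y-\theta(x)|^{-1/p},\,c_+(x)|y-\theta(x)|^{1/p}\bigr)
\]
is bounded, and each given function has the form
\[
g(x,y)=B(x)\,|y-\theta(x)|^{q}\,W(\varphi(x,y)).
\]
Here $B$ is subanalytic, $q\in\Q$, and $W$ is analytic and positive near the closure of the image of $\varphi$.
\end{theorem}

Where $g\ne0$, differentiating in $y$ gives
\begin{equation}\label{eq:logder}
\frac{g'}{g}=\frac{q+O\bigl(|c_-||y-\theta|^{-1/p}+|c_+||y-\theta|^{1/p}\bigr)}{y-\theta}=O\Bigl(\frac1{|y-\theta|}\Bigr),
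\end{equation}
with constants independent of $(x,y)$.

\subsection{Classes of functions}

The $\C$-algebra $\cC^\C(X)$ is generated by the subanalytic functions and by $\log g$ and $g^\lambda$, for $g>0$ subanalytic and $\lambda\in\C$. It is stable under parametric integration \cite[Thm.\,2.4]{CCRS}. Each of its elements is bounded in modulus by a subanalytic function.

Following \cite{CCS}, $\CF(X)$ consists of the functions
\begin{equation}\label{eq:CF}
x\mapsto\int_\R h(x,t)e^{it}\,dt,
\end{equation}
where $h\in\cC^\C(X\times\R)$ and every $h_x$ is integrable. It contains $\Cexp(X)$; see \cite[Sec.\,2]{ACRS}. The class $\Cexp$ is the smallest system of $\C$-algebras that contains $g$ and $e^{ig}$ for all real subanalytic $g$ and is stable under parametric integration. Moreover, if $f\in\Cexp(X\times\R)$ and $\lim_{t\to\infty}f(x,t)$ exists for all $x$, then the limit is in $\Cexp(X)$ \cite[Thm.\,2.12, Prop.\,7.7]{CCMRS}. These classes, and $\cE$, are stable under complex conjugation and under precomposition with subanalytic maps.

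\subsection{Ultrapowers}

Let $\Sigma$ be the set of all finite sets of subanalytic maps. Fix an ultrafilter on $\Sigma$ containing $\{\sigma\mid g\in\sigma\}$ for every subanalytic map $g$, and let $\ns\R$ and $\ns\C$ be the corresponding ultrapowers. Functions keep their names when extended, and true statements transfer to internal objects. The words \emph{real number} and \emph{standard} refer to the original $\R$ and $\C$.

An element is \emph{finite} if its modulus is bounded by a real number. We write $a\approx b$ if $a-b$ is infinitesimal, $a\ll b$ if $a/b$ is infinitesimal, and $a\asymp b$ if $a/b$ and $b/a$ are finite. For functions, the constants in $\asymp$ and $O(\cdot)$ are real. An internal subset of $\ns\N$ containing all infinite elements contains a finite one.

For a tuple $x\in\ns\R^m$, put
\[
\R\langle x\rangle=\{g(x)\mid g\colon\R^m\to\R\text{ subanalytic}\}.
\]
This is an elementary $\Ran$-substructure of $\ns\R$. It has finite rank for the pregeometry of definable closure, and a proper elementary substructure has smaller rank.

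\section{Preparation results}\label{sec:prep}

Fix $x\in\ns\R^m$, put $F=\R\langle x\rangle$, and fix $y_0\in\ns\R\setminus F$. \emph{Definable} will mean $\Ran$-definable in $\ns\R$ with parameters from $F$. A \emph{neighbourhood} is an open interval of $\ns\R$ that contains $y_0$ and has endpoints in $F\cup\{\pm\infty\}$. Every neighbourhood meets $F$. A property holds \emph{near $y_0$} if it holds on some neighbourhood.

By o-minimality, a definable set containing $y_0$ contains a neighbourhood. A definable function is smooth, monotone and of constant sign near $y_0$. The germs of definable functions form a differential field $\cK$, and the complex-valued ones form $\cK[i]$.

\begin{definition}
We call $y_0$ \emph{balanced} if for each $\theta\in F$ there is $c\in F$ with $y_0-\theta\asymp c$, and \emph{unbalanced} otherwise.
\end{definition}

In the unbalanced case we make a substitution $y\mapsto\pm(y-\theta)$, so that $y_0>0$ and every $c\in F$ satisfies $|c|\ll y_0$ or $|c|\gg y_0$.

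Call $\psi\in\cK$ \emph{slow} if $\psi(y_0)-c$ is finite for some $c\in F$. We can then arrange that $|\psi-c|<1$ near $y_0$. So $e^\psi$ and $e^{i\psi}$ are elements of $\cK[i]$ multiplied by constants in $\ns\C$. The slow germs form an $\R$-subspace of $\cK$. Fix a complement $\cH$, and put
\[
\cG=\cH\quad\text{if $y_0$ is balanced},\qquad \cG=\cH+\R\log y\quad\text{if $y_0$ is unbalanced}.
\]
The next two sections prove the following.

\begin{proposition}\label{prop:ap}
Let $Y\subset\R^{m+1}$ be subanalytic with $(x,y_0)\in\ns Y$. Let $f$ be a finite $\ns\C$-linear combination of functions $g(x,\cdot)$ with $g\in\cE(Y)$, and suppose that $|f|\le1$ near $y_0$. For every real $\eps>0$ there are finitely many $c_j\in\C$ and $\phi_j\in\cG$ such that
\[
\Bigl|f-\sum_jc_je^{i\phi_j}\Bigr|<\eps\quad\text{near }y_0.
\]
\end{proposition}

After absorbing the slow parts of the exponents, we can write
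\begin{equation}\label{eq:dec}
f=\sum_je^{\alpha_j+i\beta_j}h_j
\end{equation}
near $y_0$, with distinct pairs $(\alpha_j,\beta_j)\in\cH^2$. Each $h_j$ is a finite $\ns\C$-linear combination of germs $gP\ell$. Here $g\in\cK[i]$, $P$ is a product of standard complex powers of positive elements of $\cK$, and $\ell$ is a product of logarithms of such elements. Let $\Delta$ be the set of nonzero germs among the $\alpha_j$, $\alpha_j-\alpha_k$ and $\beta_j-\beta_k$. Then $\Delta\subset\cH$.

\begin{lemma}\label{le:ode}
Let $\partial$ be $d/dy$ or $y\,d/dy$. Each $h=h_j$ satisfies an equation
\[
(\partial-\omega_N)\cdots(\partial-\omega_1)h=0
\]
near $y_0$, where every $\omega_k$ is a $\C$-linear combination of germs $\partial g/g$ with $0\ne g\in\cK[i]$.
\end{lemma}

\begin{proof}
List the products $P\ell$ that occur in $h$, and all those obtained from them by deleting logarithmic factors, as $e_1,\dots,e_r$, in order of decreasing number of logarithmic factors. The spaces $M_k=\sum_{l\ge k}\cK[i]e_l$ are stable under $\partial$. Suppose that $\eta\in ge_k+M_{k+1}$ with $g\ne0$ and $e_k=P\ell$. Then $\omega=\partial(gP)/(gP)$ has the required form, lies in $\cK[i]$, and satisfies
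\[
(\partial-\omega)\eta\in gP\,\partial\ell+M_{k+1}=M_{k+1}.
\]
So each element of $M_1$ is killed by an operator of the required form, and these operators preserve $M_1$. Write $h$ as a $\ns\C$-linear combination of $\eta_1,\dots,\eta_s\in M_1$. Choose $L_1$ killing $\eta_1$, then $L_2$ killing $L_1\eta_2$, and so on. Then $L_s\cdots L_1h=0$.
\end{proof}

The vector with entries $h$, $(\partial-\omega_1)h$, $(\partial-\omega_2)(\partial-\omega_1)h,\dots$ solves a system of size $N$. Thus each $h_j$ is the first entry of a vector $v_j$ with
\begin{equation}\label{eq:sys}
\partial v_j=\Omega_jv_j,
\end{equation}
where $\Omega_j$ has the $\omega_k$ on the diagonal, ones just above it, and zeros elsewhere.

The next lemma shows that large terms in \eqref{eq:dec} cannot cancel on a whole interval. Its variable $u$ will be a rescaling of $y$ or of $\log y$.

\begin{lemma}\label{le:window}
Suppose that a finite sum $f=\sum_je^{\alpha_j+i\beta_j}h_j$ of internal smooth functions of $u\in\ns[-1,1]$ satisfies $|f|\le1$, where the pairs $(\alpha_j,\beta_j)$ are real-valued and distinct. Assume that:
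\begin{enumerate}
\item $h_j$ is the first entry of an internal solution of $v_j'=(A_j+E_j)v_j$, where $E_j$ is infinitesimal and $A_j$ is a standard upper bidiagonal matrix with ones just above the diagonal;
\item each of $\alpha_j$, $\alpha_j-\alpha_k$, $\beta_j-\beta_k$ is either zero or has a monotone derivative that is infinite at every point.
\end{enumerate}
Then $e^{\alpha_j}|v_j|$ is finite on $\ns[-1/3,1/3]$, and it is infinitesimal there if $\alpha_j\ne0$.
\end{lemma}

\begin{proof}
Discard the indices with $v_j=0$ and put $N_j=|v_j(0)|$. By Gronwall's inequality, $v_j(u)/N_j\approx e^{uA_j}w_j$ for a standard unit vector $w_j$. Hence $|v_j|\asymp N_j$, and $h_j/N_j\approx p_j$, where $p_j$ is the first entry of $e^{uA_j}w_j$. The standard analytic function $p_j$ is not zero, since otherwise the shape of $A_j$ would force all entries to vanish.

Put $M_j=N_je^{\alpha_j}$ and $M=\max_jM_j$. We claim that for every real interval $I\subset[-1,1]$ of positive length, $M$ is finite at some point of $\ns I$.

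If $\alpha_j\ne\alpha_k$, then $\log(M_j/M_k)$ has an infinite derivative of constant sign, so the points where it is finite are infinitely close to each other. After shrinking $I$, all these logarithms are infinite and of constant sign on $\ns I$. Then $M=M_k$ on $\ns I$ for a single $k$, and
\[
f/M\approx\sum_{j:\,\alpha_j=\alpha_k}t_jp_je^{i\beta_j}\quad\text{on }\ns I,
\]
where $t_j$ is the standard part of $N_j/N_k$. For two distinct indices $j,l$ in this sum, $\beta_j'-\beta_l'$ is monotone and infinite. Integration by parts shows that $\int_Ip_j\overline{p_l}e^{i(\beta_j-\beta_l)}\approx0$. Therefore
\[
\int_I|f/M|^2\approx\sum_{j:\,\alpha_j=\alpha_k}t_j^2\int_I|p_j|^2\ge\int_I|p_k|^2>0.
\]
So $f/M$ is not infinitesimal at some point, and $M$ is finite there because $|f|\le1$.

Apply the claim to $[-1,-1/2]$ and $[1/2,1]$. Each $M_j$ is monotone, so it is finite on $\ns[-1/2,1/2]$. If $\alpha_j\ne0$, then $\log M_j$ has infinite derivative, so $M_j$ is infinitesimal on $\ns[-1/3,1/3]$.
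\end{proof}

\section{Unbalanced cuts}\label{sec:unbal}

Let $y_0$ be unbalanced, normalized as above, and put $\partial=y\,d/dy$. We only use neighbourhoods $(a,b)$ with $0\le a<b\le\infty$, and we read $y/\infty$ as $0$. For every real $K\ge1$, the interval $(Ka,b/K)$ is again a neighbourhood.

Call a germ \emph{negligible} if it is $O((a/y)^\delta+(y/b)^\delta)$ on some neighbourhood $(a,b)$, for some real $\delta>0$. This estimate persists when the neighbourhood shrinks. If $B\in F$, $0\ne r\in\Q$ and $|By^r|\le C$ on $(a,b)$, then letting $y$ tend to an endpoint shows that
\begin{equation}\label{eq:mono}
|By^r|\le C(a/y)^{-r}\ \text{ if }r<0,\qquad |By^r|\le C(y/b)^r\ \text{ if }r>0.
\end{equation}

\begin{lemma}\label{le:unbal}
\begin{enumerate}
\item If $0\ne g\in\cK[i]$, then $\partial g/g-q$ is negligible for some $q\in\Q$.
\item If $0\ne\psi\in\cH$, then $1/\partial\psi$ is negligible.
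\end{enumerate}
\end{lemma}

\begin{proof}
(1) First let $g$ be real, and apply Theorem~\ref{th:prep}. The cell containing $(x,y_0)$ is not a graph, since $y_0\notin F$. Its center satisfies $\theta\in F$.

If $|\theta|\gg y_0$, then $|y-\theta|\asymp|\theta|$ near $y_0$, and $\partial g/g=O(y/|\theta|)$ by \eqref{eq:logder}. This is negligible by \eqref{eq:mono}. If $|\theta|\ll y_0$, then $|y-\theta|\asymp y$ near $y_0$, and
\[
\partial g/g-q=O\bigl(|\theta|/y+|c_-|y^{-1/p}+|c_+|y^{1/p}\bigr).
\]
Each term is bounded, hence negligible by \eqref{eq:mono}. In both cases we also get $|g|\asymp By^q$ near $y_0$, with $B\in F$ and with the same $q$ as in the statement ($q=0$ in the first case).

Now let $g=g_1+ig_2$ with $g_1,g_2\in\cK$ nonzero, with exponents $q_1,q_2$. Multiplying by $i$ if necessary, assume that $|g_2|\le|g_1|$. We have
\[
\frac{\partial g}{g}=\frac{\partial g_1}{g_1}+\frac{ig_2}{g}\Bigl(\frac{\partial g_2}{g_2}-\frac{\partial g_1}{g_1}\Bigr).
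\]
Both factors of the last term are bounded. If $q_1=q_2$, the second is negligible. Otherwise the first is, by \eqref{eq:mono}.

(2) The germ $\psi$ is not constant, so $|\partial\psi|\asymp By^q$ on a neighbourhood $(a,b)$, with $0<B\in F$.

Suppose that $q=0$, and pick $c\in F\cap(a,b)$. Since $c\ll y_0$ or $c\gg y_0$, for one choice of sign we have $cs^{\pm1}\in(a,b)$ for all finite $s\ge1$. The definable function $s\mapsto|\psi(cs^{\pm1})-\psi(c)|/B$ is then $\asymp\log s$, uniformly for real $s\ge2$. But by Theorem~\ref{th:prep} it is $\asymp B's^{q'}$, uniformly for large real $s$, with $B'\in F$ and $q'\in\Q$. This is impossible, so $q\ne0$.

If $|\partial\psi|\le1$ near $y_0$, we integrate \eqref{eq:mono} against $dy/y$. We find that $\psi$ has a limit at one endpoint of a neighbourhood, at finite distance from $\psi(y_0)$. This limit lies in $F$, so $\psi$ is slow, a contradiction. Hence $|1/\partial\psi|<1$ near $y_0$, and \eqref{eq:mono} applies to $1/\partial\psi$.
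\end{proof}

The following elementary form of asymptotic integration is a statement about the standard reals.

\begin{lemma}\label{le:asym}
Let $A$ be a complex square matrix and let $K,\delta,\eps>0$. For all large $R$ the following holds. Let $I\subset\R$ be an open interval, let $d(u)\in(0,\infty]$ be the distance from $u$ to $\R\setminus I$, and let $v$ be a $C^1$ vector function on $I$ with
\[
|v|\le K,\qquad|v'-Av|\le Ke^{-\delta d}.
\]
Let $I'\subset I$ be an interval with $d\ge R$ on $I'$ and $|I'|\le|I|/R$. Then there are vectors $w_\tau$ of norm at most $R$, indexed by the eigenvalues $i\tau\in i\R$ of $A$, such that $|v(u)-\sum_\tau w_\tau e^{i\tau u}|<\eps$ on $I'$.
\end{lemma}

\begin{proof}
We may assume that $A=\mu+L$ is one Jordan block, with $L$ nilpotent. Constants will depend only on $A,K,\delta$. If $\Re\mu<0$, variation of constants on $[u-R/2,u]$ gives
\[
|v(u)|=O\bigl(\|e^{RA/2}\|+e^{-\delta R/2}\bigr)\quad\text{for }u\in I',
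\]
which is small for large $R$. The case $\Re\mu>0$ is symmetric.

Let $\mu=i\tau$ and put $z(u)=e^{-i\tau u}v(u)$, so that $|z'-Lz|\le Ke^{-\delta d}$. Suppose first that $I$ is bounded, with midpoint $u_0$. The function $P(u)=e^{(u-u_0)L}z(u_0)$ is a polynomial of bounded degree. For $s$ between $u_0$ and $u$ we have $d(s)=d(u)+|u-s|$, so
\[
|z(u)-P(u)|\le K\int_0^\infty\bigl(\|e^{tL}\|+\|e^{-tL}\|\bigr)e^{-\delta(d(u)+t)}\,dt=O(e^{-\delta d(u)}).
\]
Thus $P=O(1)$ on $I$, and $P'=O(1/|I|)$ there by Markov's inequality. Consequently
\[
|z(u)-z(u')|=O\bigl(e^{-\delta d(u)}+e^{-\delta d(u')}+|u-u'|/|I|\bigr).
\]
If $I$ is unbounded, exhausting it by bounded intervals gives the same estimate without the last term. So $z$ varies by $O(e^{-\delta R}+1/R)$ on $I'$, and any of its values there can serve as $w_\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ap} for unbalanced $y_0$]
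By Lemma~\ref{le:unbal}, the matrices in \eqref{eq:sys} are $\Omega_j=A_j+E_j$, with $A_j$ standard and $E_j$ negligible. Choose a neighbourhood $(a,b)$ on which $|f|\le1$, on which \eqref{eq:dec} and \eqref{eq:sys} hold, and on which $\partial\psi$ is monotone for $\psi\in\Delta$. We also require that the estimates defining negligibility hold on $(a,b)$ for the $E_j$ and for $1/\partial\psi$, $\psi\in\Delta$.

Let $a\ll y_1\ll b$. Lemma~\ref{le:window} applies in the coordinate $y=y_1e^u$. It shows that $v_j(y_1)$ is finite if $\alpha_j=0$, and that $e^{\alpha_j(y_1)}h_j(y_1)\approx0$ otherwise. So the internal statement
\[
\text{on }(Ka,b/K):\qquad|v_j|\le K\ \text{ if }\alpha_j=0,\qquad|e^{\alpha_j}h_j|<\eps\ \text{ if }\alpha_j\ne0,
\]
holds for all infinite $K\in\ns\N$, hence for some finite $K$. Replace $(a,b)$ by this smaller neighbourhood.

For $\alpha_j=0$, the function $v_j$ of $u=\log y$ now satisfies the hypotheses of the transfer of Lemma~\ref{le:asym} on $I=(\log a,\log b)$, with real constants. Take a large standard integer $R$ and the neighbourhood $(e^Ra,e^{-R}b)$. If $0<a<b<\infty$, cut it at the points $a^{1-k/R}b^{k/R}\in F$, $0<k<R$, and keep the piece containing $y_0$. On the resulting neighbourhood, $h_j$ is within $2\eps$ of a sum $\sum_\tau c_{j\tau}y^{i\tau}$ with standard coefficients. Substituting in \eqref{eq:dec} proves the proposition, with phases $\beta_j+\tau\log y$ and a fixed multiple of $\eps$ in place of $\eps$.
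\end{proof}

\section{Balanced cuts}\label{sec:bal}

Let $y_0$ be balanced.

\begin{lemma}\label{le:bal}
For every $\theta\in F$ there is a neighbourhood $J$ with $|J|\ll|y_0-\theta|$.
\end{lemma}

\begin{proof}
Take $c\in F$ with $y_0-\theta\asymp c$, and let $r$ be the standard part of $(y_0-\theta)/c$. Then $\theta'=\theta+rc\in F$ satisfies $|y_0-\theta'|\ll|y_0-\theta|$. Take $c'\in F$ with $|y_0-\theta'|<c'\asymp|y_0-\theta'|$, and put $J=(\theta'-c',\theta'+c')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ap} for balanced $y_0$]
Use Lemma~\ref{le:ode} with $\partial=d/dy$. Choose a bounded neighbourhood $J_0$ on which $|f|\le1$, on which \eqref{eq:dec} and \eqref{eq:sys} hold, and on which $\psi'$ is monotone for $\psi\in\Delta$. Apply \eqref{eq:logder} to the $\psi'$, and to the real and imaginary parts of the germs $g$ that occur in the $\omega_k$. After shrinking $J_0$, we get a finite set $\Theta\subset F$ such that all $\omega_k$ and all $\psi''/\psi'$ are $O(1/\operatorname{dist}(y,\Theta))$ on $J_0$. Add the endpoints of $J_0$ to $\Theta$.

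By Lemma~\ref{le:bal} there is a neighbourhood $J_1$ of length $\rho\ll\operatorname{dist}(y_0,\Theta)$. The interval $W=[y_0-\rho,y_0+\rho]$ satisfies $J_1\subset W\subset J_0$, and all $\rho\omega_k$ and $\rho\psi''/\psi'$ are infinitesimal on it. In particular $\psi'/\psi'(y_0)\approx1$ on $W$. For $c\in J_1\cap F$, the difference $\psi(y_0)-\psi(c)$ is infinite, because $\psi$ is not slow. Hence $\rho\psi'$ is infinite on $W$.

In the coordinate $y=y_0+\rho u$, the equation of Lemma~\ref{le:ode} has the same form, with $\rho\omega_k$ in place of $\omega_k$. Form the vectors $v_j$ in this coordinate. Then Lemma~\ref{le:window} applies, with zero diagonal in $A_j$. For $|u|\le1/3$, the terms of \eqref{eq:dec} with $\alpha_j\ne0$ are infinitesimal, and for the other terms $h_j$ and $dh_j/du$ are finite.

Lemma~\ref{le:bal}, applied to an endpoint of $J_1$, gives a neighbourhood $J_2$ with $|J_2|\ll\rho$. On $J_2$ we have $f\approx\sum_{j:\,\alpha_j=0}c_je^{i\beta_j}$, where $c_j$ is the standard part of $h_j(y_0)$.
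\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We keep the setting of Section~\ref{sec:prep}. Let $\T=\R/2\pi\Z$, and for $z\in\ns\R^r$ let $[z]\in\T^r$ be the standard part of its class.

\begin{lemma}\label{le:move}
Let $\phi\in\cG^d$ be nonzero. There is a nonzero $w\in\R^d$ with the following property. For all real $s$ and $\eta>0$ and every small enough neighbourhood $J$, there is a neighbourhood $J'\subset J$ such that for each $t\in J'\cap F$ there is $t'\in J\cap F$ with
\[
|\phi(t')-\phi(t)-sw|\le\eta.
\]
\end{lemma}

\begin{proof}
Write $\phi_j=\psi_j+\tau_j\log y$ with $\psi_j\in\cH$; in the balanced case the logarithmic terms are absent. If all $\psi_j$ vanish, then $y_0$ is unbalanced, and we take $w=(\tau_j)_j$ and $t'=e^st$.

Otherwise, assume that $|\psi_1'(y_0)|$ is the largest of the $|\psi_j'(y_0)|$. In the unbalanced case $1/(y_0\psi_1'(y_0))\approx0$ by Lemma~\ref{le:unbal}. So in both cases the definable map $\phi'/\psi_1'$ has a finite value at $y_0$, whose standard part $w$ has $w_1=1$. Shrink $J$ so that $\psi_1'\ne0$ and $|\phi'/\psi_1'-w|\le\eta/(1+|s|)$ on $J$.

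The endpoints of the interval $\psi_1(J)$ lie in $F\cup\{\pm\infty\}$. They are infinitely far from $\psi_1(y_0)$, as $\psi_1$ is not slow. So the definable set $\{y\in J\mid\psi_1(y)+s\in\psi_1(J)\}$ contains $y_0$, and therefore contains a neighbourhood $J'$. For $t\in J'\cap F$, put $t'=\psi_1^{-1}(\psi_1(t)+s)\in J\cap F$. Integrating $\phi'-w\psi_1'$ from $t$ to $t'$ gives the estimate.
\end{proof}

\begin{lemma}\label{le:kron}
Let $\phi=(\phi_1,\dots,\phi_r)\in\cG^r$ have $\Q$-linearly independent entries. For every neighbourhood $J$ on which $\phi$ is defined, the points $[\phi(t)]$ with $t\in J\cap F$ are dense in $\T^r$.
\end{lemma}

\begin{proof}
Let $Z_J$ be the closure of this set of points, and put $Z=\bigcap_JZ_J$. By compactness, $Z$ is nonempty. The identity component $H$ of its stabilizer under translations is a subtorus, and it suffices to show that $H=\T^r$.

If not, after applying an element of $\mathrm{GL}_r(\Z)$ we have $H=\{0\}^d\times\T^{r-d}$ with $d\ge1$. Let $w$ be given by Lemma~\ref{le:move} for $(\phi_1,\dots,\phi_d)$, and let $z\in Z$ and $s\in\R$. Choose $t$ in that lemma with $[\phi(t)]$ close to $z$, and let $\eta\to0$. We see that each $Z_J$ meets the compact set $z+s(w,0)+H$. Hence $Z$ meets this set, and $z+s(w,0)\in Z$ because $H$ stabilizes $Z$. Thus the one-parameter group generated by $(w,0)$ lies in $H$, which contradicts $w\ne0$.
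\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
First let $n=1$, and suppose that the statement fails for some $\eps$. For each $\sigma\in\Sigma$, the sections of $Y$ belonging to $\sigma$, together with one fixed section $a_0$, admit a counterexample $(f_\sigma,x_\sigma,y_\sigma)$. We scale it so that $S_{f_\sigma}(x_\sigma)=1$. In the ultrapower we obtain $f\in\ns V$ and $(x,y_0)\in\ns Y$ such that $|f_x|\le1$ on $\ns Y_x$ and
\[
|f_x(y_0)-f_x(a(x))|>\eps\qquad\text{for every section }a\text{ of }Y.
\]
Put $F=\R\langle x\rangle$. Every $t\in F\cap\ns Y_x$ has the form $a(x)$: write $t=g(x)$, and replace $g$ by $a_0$ wherever its graph leaves $Y$. Hence
\begin{equation}\label{eq:far}
|f_x(y_0)-f_x(t)|>\eps\qquad\text{for all }t\in F\cap\ns Y_x.
\end{equation}
In particular $y_0\notin F$.

By Proposition~\ref{prop:ap}, $|f_x-\sum_jc_je^{i\phi_j}|<\eps/3$ on a neighbourhood $J\subset\ns Y_x$. Let $\phi$ be a basis of the free abelian group generated by the $\phi_j$. Then $\sum_jc_je^{i\phi_j}=Q\circ\phi$ for a standard trigonometric polynomial $Q$. By Lemma~\ref{le:kron} there is $t\in J\cap F$ with $|Q(\phi(t))-Q(\phi(y_0))|<\eps/3$. This contradicts \eqref{eq:far}.

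For $n>1$, write $y=(y',y_n)$. The case $n=1$, with $\eps/2$, gives sections $b_l(x,y')$ for the last variable. The functions $f(x,y',b_l(x,y'))$, for $f\in V$ and all $l$, span a finite-dimensional space of functions of class $\cE$ on the projection of $Y$ to $\R^{m+n-1}$. By induction this space has sections $a'_j(x)$ for $\eps/2$. All the suprema involved are at most $S_f(x)$. So the sections $\bigl(a'_j(x),b_l(x,a'_j(x))\bigr)$ work for $V$ and $\eps$.
\end{proof}

\section{Applications of the main theorem}\label{sec:appl}

\subsection{Oscillatory integrals}

Let $\cB(X)$ be the space of finite sums
\begin{equation}\label{eq:B}
\sum_jh_j\cdot(G_j\circ\psi),
\end{equation}
where $\psi\colon X\to\R^r$ is bounded and subanalytic, $G_j\in C^\infty(\R^r,\C)$, and each $h_j$ is the product of an element of $\cC^\C(X)$ with $e^{i\phi}$ for a real subanalytic $\phi$. Membership in $\cB(X)$ can be checked on the pieces of a finite subanalytic partition. The next lemma packages the repeated integration by parts used in \cite{CCMRS,CCS} by means of Borel's lemma.

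\begin{lemma}\label{le:smooth}
We have $\CF(X)\subset\cB(X)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{th:prep} to the subanalytic functions from which $h$ in \eqref{eq:CF} is built, and consider the integral over one cell with interval fibers. After translating $t$ by $\theta(x)$, and if necessary reflecting and conjugating, we may assume that the center is $0$ and that $t>0$. On $0<t\le1$ the function $e^{it}$ is subanalytic, so that part of the integral lies in $\cC^\C$. After partitioning the base, the rest is an integral over $a(x)<t<b(x)$, with $a\ge1$ and with $b$ either subanalytic or identically $\infty$. Put
\[
\tau=t^{-1/p},\quad\alpha=a^{-1/p},\quad\beta=b^{-1/p},\quad u=\tau/\alpha,\quad v=\beta/\tau,\quad\ell=\log t.
\]
The function $c_-\alpha$ is bounded. So is $c_+/\beta$ if $b<\infty$, while $c_+=0$ if $b=\infty$. Adding these functions to the bounded map $c$, we can write $h$ as a finite sum of terms
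\[
g(x)\,t^\lambda\,U(c(x),u,v,\ell).
\]
Here $g\in\cC^\C$, $\lambda\in\C$, and $U$ is a polynomial in $\ell$ whose coefficients extend to smooth functions on the whole Euclidean space.

Fix such a term and put $D=\lambda+\partial_\ell+\frac1p(v\partial_v-u\partial_u-\tau\partial_\tau)$. If $Q(c,u,v,\tau,\ell)$ is a polynomial in $\ell$ with smooth coefficients, then
\[
\frac{d}{dt}\bigl(t^\lambda e^{it}Q\bigr)=t^\lambda e^{it}(i+\tau^pD)Q.
\]
The formal power series $-i\sum_{k\ge0}(i\tau^pD)^kU$ in $\tau$ has bounded degree in $\ell$, and $i+\tau^pD$ maps it to $U$. By Borel's lemma, it is the Taylor series along $\tau=0$ of some $Q$ as above. The coefficients of $R=U-(i+\tau^pD)Q$ then vanish to infinite order along $\tau=0$. Multiply $R$ by a compactly supported smooth function of $v$ that equals $1$ on $[0,1]$. By flatness, the function
\[
\widetilde R(c,u,\beta,\tau)=p\,\tau^{-p\lambda-p-1}e^{i\tau^{-p}}R(c,u,\beta/\tau,\tau,-p\log\tau)\qquad(\tau>0),
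\]
extended by zero for $\tau\le0$, is smooth in all its variables. Moreover
\[
\int_a^bt^\lambda e^{it}R\,dt=\alpha\int_{\beta/\alpha}^1\widetilde R(c,u,\beta,\alpha u)\,du.
\]
This is a smooth function of the bounded subanalytic map $(c,\alpha,\beta,\beta/\alpha)$, so it lies in $\cB$. The boundary terms $t^\lambda e^{it}Q$ at $t=a$, and at $t=b$ if $b<\infty$, lie in $\cB$ as well.

It remains to treat the upper boundary when $b=\infty$. Fix $x$. The sum of all boundary terms at $t=T$ has the form $e^{iT}\sigma(T)$, where $\sigma^{(k)}(T)=O(T^{N-k})$ for a fixed $N$ and all $k$. It has a limit $L$ as $T\to\infty$, because $h_x$ and the remainders are integrable. For $k>N$, the $k$-th finite difference of $\sigma$ with step $\pi$ tends to $0$. It also equals $(-2)^kLe^{-iT}+o(1)$. Hence $L=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bound}]
We prove the statement for every $f\in\cB(Y)$. Write $f$ as in \eqref{eq:B}, with $|\psi|\le R$. Choose a subanalytic $H\ge1$ bounding $|f|$ and all $|h_j|$. For an integer $N\ge1$, let
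\[
Z_N=\bigl\{(x,z,y)\bigm|(x,y)\in Y,\ |z|\le R+1,\ H(x,y)\,|\psi(x,y)-z|^N\le1\bigr\}.
\]
Replacing each $G_j$ by its Taylor polynomial of degree $N-1$ at $z$ changes $f$ by at most a constant $C_N$ on $Z_N$. For each fixed $z$, the resulting function lies in the space $V_N$ spanned by the $h_j\psi^\nu$ with $|\nu|<N$. This is a finite-dimensional subspace of $\cE(Z_N)$. Apply Theorem~\ref{th:main} to $V_N$, with parameters $(x,z)$ and $\eps=1/2$. We get sections $a_l(x,z)$ of $Z_N$ such that
\begin{equation}\label{eq:taylor}
|f(x,y)|\le2\max_l|f(x,a_l(x,z))|+3C_N
\end{equation}
whenever $(x,z,y)\in Z_N$ and $f_x$ is bounded.

Suppose that the theorem fails, and let $X_b=\{x\in X\mid f_x\text{ is bounded}\}$. For each $\sigma\in\Sigma$, choose $x_\sigma\in X_b$ and $y_\sigma\in Y_{x_\sigma}$ such that $|f(x_\sigma,y_\sigma)|>g(x_\sigma)$ for all $g\colon\R^m\to\R$ in $\sigma$. This gives $x\in\ns X_b$ and $y\in\ns Y_x$ such that $|f(x,y)|$ exceeds every element of $F=\R\langle x\rangle$. Keeping $x$ fixed, choose such a $y$ for which $F'=\R\langle x,y\rangle$ has minimal rank.

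The element $T=H(x,y)\in F'$ exceeds every element of $F$. So
\[
\mathcal O=\{s\in F'\mid|s|^k<T\text{ for all }k\in\N\}
\]
is a convex subring of $F'$ that contains $F$ but not $T$. By Zorn's lemma, choose a maximal elementary substructure $F''$ with $F\subset F''\subset\mathcal O$.

For each $s\in\mathcal O$ there are $\theta\in F''$ and $N\in\N$ with $|s-\theta|^N\le1/T$. This is a special case of a theorem of van den Dries and Lewenberg \cite{DL}, and it can be seen as follows. If it fails, then $|s-\theta|^{\pm1}\in\mathcal O$ for all $\theta\in F''$. By Theorem~\ref{th:prep}, every nonzero element of the structure generated by $F''$ and $s$ is $\asymp B|s-\theta|^q$ with $B,\theta\in F''$ and $q\in\Q$, so it lies in $\mathcal O$. Maximality gives $s\in F''$, which is absurd.

Applying this to the coordinates of $\psi(x,y)$, we find a tuple $z$ in $F''$ and a standard $N$ with $(x,z,y)\in\ns Z_N$. By the transfer of \eqref{eq:taylor}, for some $y'=a_l(x,z)\in\ns Y_x$ the value $|f(x,y')|$ still exceeds every element of $F$. But $\R\langle x,y'\rangle\subset F''\subsetneq F'$, which contradicts the minimality of the rank.
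\end{proof}

\subsection{Polynomial boundedness}

\begin{corollary}\label{cor:poly}
Let $Y\subset\R^n$ be closed and subanalytic, and let $f\in\CF(Y)$ be locally bounded. Then $|f(y)|\le C(1+|y|)^N$ for some $C$ and $N$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:bound} on $\{(r,y)\in\R\times Y\mid|y|\le r\}$, whose fibers are compact. The resulting subanalytic function $M(r)$ is bounded by a power of $r$ for large $r$.
\end{proof}

\subsection{Application to distributions}

The $\Cexp$-class distributions of \cite[Def.\,5.3]{ACRS} are defined by a condition on their wavelet transform. All we use is the following: for such a distribution $u$ on $\R^n$ there is $\Psi\in C_c^\infty(\R^n)$ with $\int\Psi=1$ for which
\[
(x,\lambda)\mapsto(u*\Psi_\lambda)(x),\qquad\Psi_\lambda=\lambda^n\Psi(\lambda\,\cdot),
\]
is of class $\Cexp$ on $\R^n\times\R_{>0}$. We do not assume that $u$ has finite order.

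\begin{proof}[Proof of Corollary~\ref{cor:intro}]
The first assertion is contained in Corollary~\ref{cor:poly}. Applying that corollary to the continuous function above gives
\begin{equation}\label{eq:wave}
|(u*\Psi_\lambda)(x)|\le C\lambda^N(1+|x|)^N\qquad(\lambda\ge1).
\end{equation}
We recover $u$ by a local reproducing formula, as in Rychkov \cite{Ry}. Choose $c_1,\dots,c_{N+1}$ with $\sum_kc_k=1$ and $\sum_kc_kk^{-d}=0$ for $1\le d\le N$, and put $\Theta_j=\sum_kc_k\Psi_{2^jk}$. Each $\Theta_j$ has integral $1$ and vanishing moments of orders $1,\dots,N$. For a test function $\varphi$ we have $\Theta_j*\Theta_j*\varphi\to\varphi$ in $C_c^\infty$, so
\[
u*\varphi=(u*\Theta_0)*(\Theta_0*\varphi)+\sum_{j\ge0}\bigl(u*(\Theta_{j+1}+\Theta_j)\bigr)*\bigl((\Theta_{j+1}-\Theta_j)*\varphi\bigr).
\]
Let $\|\varphi\|=\max_{|\nu|\le N+1}\sup_x(1+|x|)^{N+n+1}|\partial^\nu\varphi(x)|$. Taylor's formula gives
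\[
|((\Theta_{j+1}-\Theta_j)*\varphi)(x)|\le C'2^{-j(N+1)}(1+|x|)^{-N-n-1}\|\varphi\|.
\]
With \eqref{eq:wave}, this yields $|(u*\varphi)(0)|\le C''\|\varphi\|$. So $u$ is tempered, of order at most $N+1$.

If $\Phi\in C_c^{N+1}(\R^n)$ is subanalytic, then $u*\Phi$ is continuous and is the pointwise limit of $(u*\Psi_\lambda)*\Phi$ as $\lambda\to\infty$. Hence $u*\Phi\in\Cexp(\R^n)$. Let $k=N+3$, and let $\chi\in C_c^{2k}(\R)$ be piecewise polynomial and equal to $1$ near $0$. Put
\[
\Phi_1(t)=\chi(t)\max(t,0)^{k-1}/(k-1)!,\qquad\Phi_0=\delta_0-\Phi_1^{(k)}.
\]
Both are subanalytic functions in $C_c^{N+1}(\R)$. Taking tensor products of the identity $\delta_0=\Phi_0+\Phi_1^{(k)}$, we get
\[
u=\sum_{e\in\{0,1\}^n}\partial^{ke}\bigl(u*(\Phi_{e_1}\otimes\dots\otimes\Phi_{e_n})\bigr).
\]
Integrate the convolution with index $e$, starting from $0$, $k$ times in each variable $x_j$ with $e_j=0$. The sum $g$ of the results is continuous and of class $\Cexp$, and $u=\partial^{(k,\dots,k)}g$.
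\end{proof}

\section{Counterexamples}\label{sec:counter}

The constant in \eqref{eq:BSV} cannot be $1$, so Theorem~\ref{th:main} fails for $\eps=0$. Indeed, \cite[Thm.\,8.1]{BSV} exhibits a constructible $f$ with $S_f(x)=x^2+x\log x-x\log\log x-x$ for large $x$, and no constructible function agrees with this at infinity. If $S_f=\max_j|g_j|$ with constructible $g_j$, then o-minimality of $\R_{\mathrm{an},\exp}$ would give $S_f=\pm g_j$ for one $j$ and all large $x$.

The exponents of the powers cannot be allowed to depend on $x$ either. For $x>0$, the function $y^{-x}-y^{-2x}$ on $y>1$ has supremum $1/4$. Along any section it tends to $0$ as $x\to0$, because sections grow at most polynomially in $1/x$.

Theorem~\ref{th:counter} rests on a statement about polynomials. Its last step is the symmetrization argument of Minsky and Papert \cite{MP}, used as in \cite{NS}. From now on $\|\cdot\|$ is the maximum norm.

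\begin{lemma}\label{le:poly}
For every integer $\nu\ge1$ there are $D$ and a polynomial map $P\colon\R^2\to\R^D$ such that no real polynomial $g$ and even integer $2\le q\le\nu$ satisfy
\begin{equation}\label{eq:comp}
\nu^{-1}\|P\|^q\le g\le\nu\|P\|^q\quad\text{on }\R^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $D$ be a large multiple of $\nu$, let $T=\{0,1,\dots,\nu D\}^D$, and choose a linear form $\kappa$ that is injective on $T$. Label the lines $\ell\subset\R^D$ that contain at least two points of $T$ by distinct real numbers $v_\ell$. Let $t_\ell(u)$ be the affine parametrization of $\ell$ with $\kappa(t_\ell(u))=u$, and put
\[
r_\ell(u)=\prod_{t\in T\setminus\ell}(u-\kappa(t)).
\]
For each $t\in T$, choose a nonzero real polynomial $b_t$ with only real roots such that $b_t(v_\ell)=r_\ell(\kappa(t))$ for all $\ell$. To find one, add a large multiple of $\prod_\ell(v-v_\ell)$ to the Lagrange interpolant. Let $(L_t)_{t\in T}$ be the Lagrange basis for the nodes $\kappa(t)$, and define
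\[
P(u,v)=\sum_{t\in T}L_t(u)\,b_t(v)\,t.
\]
Then
\[
P(\kappa(t),v)=b_t(v)\,t,\qquad P(u,v_\ell)=r_\ell(u)\,t_\ell(u).
\]
The second identity holds because both sides have degree less than $\#T$ and agree at the nodes.

Suppose that \eqref{eq:comp} holds. Since $b_t$ and $r_\ell$ have only real roots, comparing orders of vanishing and degrees gives
\[
g(\kappa(t),v)=\gamma(t)\,b_t(v)^q,\qquad g(u,v_\ell)=\gamma_\ell(u)\,r_\ell(u)^q,
\]
where $\gamma_\ell$ is a polynomial of degree at most $q$ and $\gamma(t)$ is a constant with
\[
\nu^{-1}\|t\|^q\le\gamma(t)\le\nu\|t\|^q.
\]
For $t\in T\cap\ell$ we have $b_t(v_\ell)=r_\ell(\kappa(t))\ne0$, so $\gamma(t)=\gamma_\ell(\kappa(t))$. Thus on each line, $\gamma\colon T\to\R$ is given by a polynomial of degree at most $q$.

The lines parallel to the axes show that $\gamma$ extends to a polynomial on $\R^D$ of degree at most $q$ in each variable. Its total degree is therefore at most $\nu D$. For nonzero $t\in\{0,1\}^D$, the polynomial $j\mapsto\gamma(jt)$ agrees at $j=0,\dots,\nu D$ with one of degree at most $q$. So the homogeneous parts of $\gamma$ of degree greater than $q$ vanish on $\{0,1\}^D$.

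The average of a monomial in exactly $e$ distinct variables over the points of $\{0,1\}^D$ with $j$ ones is $\binom je/\binom De$. Hence the average of $\gamma$ over these points is $\Gamma(j)$, for a polynomial $\Gamma$ of degree at most $\nu$. We have $\Gamma(0)=0$ and $\nu^{-1}\le\Gamma(j)\le\nu$ for $j=1,\dots,D$. Interpolating $s\mapsto\Gamma(Ds)$ at $s=0,1/\nu,\dots,1$ bounds its derivative on $[0,1]$ by a constant $C(\nu)$. So $\nu^{-1}\le\Gamma(1)\le C(\nu)/D$, which is false for large $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
For each $\nu\ge1$, homogenize the map of Lemma~\ref{le:poly} to a map $P_\nu\colon\R^3\to\R^{D_\nu}$, homogeneous of degree $d_\nu$, so that $P_\nu(u,v,1)$ is the original map. For $1\le k\le D=D_\nu$, the normalized Fej\'er kernels
\[
\chi_{\nu,k}(y)=\Bigl(\frac{\sin\pi D(y-k/D)}{D\sin\pi(y-k/D)}\Bigr)^2
\]
are nonnegative trigonometric polynomials with sum $1$, and $\chi_{\nu,k}(k/D)=1$. Choose a dense sequence $(\xi_\nu)$ in $(0,1)^3$ and put
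\[
E_\nu(\xi,y)=\sum_kP_{\nu,k}(\xi-\xi_\nu)\,\chi_{\nu,k}(y).
\]
Then $\sup_{y\in[0,1]}|E_\nu(\xi,y)|=\|P_\nu(\xi-\xi_\nu)\|$. If the constants $c_\nu>0$ decrease fast enough, the series
\[
h(t,\xi,y)=\sum_{\nu\ge1}c_\nu e^{2\pi i\nu t}E_\nu(\xi,y)
\]
converges locally uniformly on $\C^5$. So $h$ is entire, and subanalytic on $[0,1]^5$. The function
\[
f(s,\xi,y)=\Re\int_0^1h(t,\xi,y)e^{-2\pi ist}\,dt
\]
is bounded and of class $\Cexp$ on $X\times[0,1]$. For integers $\nu\ge1$ it satisfies $f(\nu,\xi,y)=c_\nu E_\nu(\xi,y)$, and therefore
\[
S_f(\nu,\xi)=c_\nu\|P_\nu(\xi-\xi_\nu)\|.
\]

Suppose that $S_f^{\,p}$ is comparable to $\max_j|g_j|$ with $g_j\in\CF(X)$. Put $q=2p$ and $g=\sum_j|g_j|^2$. Then $C^{-1}S_f^{\,q}\le g\le CS_f^{\,q}$ for some $C$. By Lemma~\ref{le:smooth}, $g$ is smooth outside a closed subanalytic set of dimension at most $3$. Cell decomposition, with $s$ as the last variable, gives an open box $Q\subset(0,1)^3$ and a number $s_0$ such that $g$ is smooth on $(s_0,\infty)\times Q$.

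Choose $\nu>\max(s_0,q,C)$ with $\xi_\nu\in Q$. The smooth function $\zeta\mapsto g(\nu,\xi_\nu+\zeta)$ is $O(|\zeta|^{qd_\nu})$ near $0$. Hence
\[
g_0(\zeta)=c_\nu^{-q}\lim_{r\to0^+}r^{-qd_\nu}g(\nu,\xi_\nu+r\zeta)
\]
is a polynomial, and $\nu^{-1}\|P_\nu\|^q\le g_0\le\nu\|P_\nu\|^q$ on $\R^3$. Setting $\zeta=(u,v,1)$ contradicts Lemma~\ref{le:poly}.
\end{proof}

\end{document}
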